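\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,esint}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The jump of conductivity through the flux]{Regularity across a jump of conductivity from mean values of the flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the regularity theorems of Kim, Lee and Shahgholian for the equation $\ddiv(A(x,u)\nabla u)=0$, where the conductivity jumps across $\{u=0\}$. Solutions are locally Lipschitz if the conductivity of each phase is Dini continuous. If it is H\"older continuous, then the free boundary is a $C^{1,\alpha}$ graph near almost every point, with respect to the natural measure.

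The proof rests on an approximate mean value property of the flux $A(x,u)\nabla u$, obtained by integration by parts. The Lipschitz estimate follows by evaluating the resulting inequality at one maximum point, with no monotonicity formula, compactness, harmonic replacement or iteration. Proportional matrix conductivities are also covered.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model equation}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain. We study the equation
\begin{equation}\tag{$L$}\label{eq:main}
\ddiv(A(x,u)\nabla u)=0\quad\text{in }\Omega,
\end{equation}
where $A(x,s)$ equals $a_+(x)$ for $s>0$ and $a_-(x)$ for $s\leq0$. The two conductivities are subject to the following conditions:
\begin{itemize}
\item $\lambda\leq a_\pm\leq\lambda^{-1}$ for some $\lambda>0$;
\item $|a_\pm(x)-a_\pm(y)|\leq\omega(|x-y|)$ for a nondecreasing modulus of continuity $\omega$ which is \emph{Dini}, that is,
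\[
\theta(r):=\int_0^r\frac{\omega(t)}{t}\,dt<\infty .
\]
\end{itemize}
By a weak solution we mean a function $u\in W^{1,2}_{loc}(\Omega)\cap L^2(\Omega)$ satisfying \eqref{eq:main} in the sense of distributions. Any compactly supported $W^{1,2}$ function may then be used as a test function.

\subsection{Applications}
Equation \eqref{eq:main} describes steady conduction in a material that changes phase when the temperature or potential $u$ crosses a threshold; see \cite{KLS}. Related equations arise from Bellman equations with two operators \cite{AM,CDS}. In the conduction model the gradient of $u$ jumps at the interface, while the flux is conserved. We therefore take the flux as the unknown.

\subsection{Methodology and approach}
The flux $F=A(x,u)\nabla u$ is divergence free. On a ball of radius $t$ it is also a gradient, up to a relative error of order $\omega(t)$. A divergence free gradient is harmonic, so its averages over concentric balls do not depend on the radius. For the mollifications $F_t$ of the flux, the same computation gives
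\[
|\p_tF_t(z)|\leq C\,\frac{\omega(t)}{t}\fint_{B_t(z)}|F| .
\]
The Dini condition makes the factor $\omega(t)/t$ integrable. After integration in $t$, the right hand side can be absorbed at a maximum point, and so $F$ is bounded. This proves the Lipschitz estimate without any reference to the free boundary.

The same computation shows that $F$ is continuous. Where $F\neq0$, the free boundary is then a graph with normal $F/|F|$. One blowup shows that the remaining free boundary points are negligible for the measure $\mu=\ddiv(a_+\nabla u^+)$.

\subsection{Relation to existing literature}
The results proved here are Theorems 3.3, 6.1 and 6.3 of Kim, Lee and Shahgholian \cite{KLS}, together with their matrix versions; Remarks \ref{rem:d} and \ref{rem:spt} comment on two points in the formulation. In \cite{KLS}, the Lipschitz estimate is derived by compactness from a two-operator version of the Alt--Caffarelli--Friedman formula \cite{ACF}. The free boundary is treated by blowups of blowups, following Andersson and Mikayelyan \cite{AM}, and by improvement of flatness.

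The closest earlier proofs are those of \cite{KLS2}, for H\"older coefficients, and of Kim \cite{K}, for Dini coefficients. Both avoid the monotonicity formula by running a pointwise Schauder iteration on the function $a_+(z)u^+-a_-(z)u^-$, which we also use. In \cite{K} one solves a Dirichlet problem at each scale and constructs affine approximations inductively. The continuity of $F/a_+$ is proved there, and Lemma \ref{lem:cont} below is a new proof of that fact. Lemmas \ref{lem:harm}, \ref{lem:mean} and \ref{lem:bound} replace the iteration. The papers \cite{KLS2,K} also treat right hand sides and the finer structure of the degenerate set, which we do not discuss.

Our tools have precedents in linear theory. Comparing radial mollifications through a compactly supported potential is a classical way to prove Weyl's lemma. Armstrong, Fehrman and Lin \cite[Appendix]{AFL} use it for equations in double divergence form, whose solutions were studied under the Dini condition by Sj\"ogren \cite{Sj}. Trudinger \cite{T} derived Schauder estimates by mollification, and the weight in Lemma \ref{lem:bound} is the usual one for interior norms \cite[Chapter 6]{GT}. What we add is that the flux of \eqref{eq:main} can be treated directly in this way, in spite of the jump. In Lemma \ref{lem:S}, the use of density points of $\mu$ and of doubling scales comes from \cite{AM} and \cite[Section 5]{KLS}. Uniform convergence of the flux lets us dispense with their second blowup.

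\subsection{Organization of the paper}
Section \ref{sec:flux} contains the mean value estimate, and Section \ref{sec:reg} the Lipschitz regularity (Theorem \ref{thm:lip}). Section \ref{sec:prelim} introduces the nondegenerate points and the measure $\mu$. The free boundary results (Theorems \ref{thm:fb} and \ref{thm:meas}) are proved in Section \ref{sec:fb}, and matrix conductivities are treated in Section \ref{sec:matrix}.

Constants denoted by $C$ or $C_0$ are \emph{universal}, meaning that they depend only on $n$, $\lambda$ and $\omega$. We write $u^\pm=\max\{\pm u,0\}$, and $u$ always denotes a weak solution.

\section{Mean Values of the Flux}\label{sec:flux}

Define the flux and, for $z\in\Omega$, its frozen potential by
\[
F:=a_+\nabla u^+-a_-\nabla u^-,\qquad w_z:=a_+(z)u^+-a_-(z)u^- .
\]
By the chain rule for $u^\pm$, we have $F=A(x,u)\nabla u$ almost everywhere. Hence $\ddiv F=0$, and for a.e.\ $x\in\Omega$,
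\begin{equation}\label{eq:freeze}
|F(x)-\nabla w_z(x)|\leq\omega(|x-z|)\,|\nabla u(x)|\leq\lambda^{-1}\omega(|x-z|)\,|F(x)| .
\end{equation}
These two facts say that $F$ is almost harmonic.

\begin{lemma}\label{lem:harm}
If $B_t(z)\Subset\Omega$ and $\zeta\in C_c^\infty(B_t(z))$, then
\[
\left|\int F\,\Delta\zeta\right|\leq C\omega(t)\int|F|\,|D^2\zeta| .
\]
\end{lemma}

\begin{proof}
Put $E=F-\nabla w_z$. Integrating by parts twice, and then using $\ddiv F=0$, we get
\[
\int\p_iw_z\,\Delta\zeta=\int\nabla w_z\cdot\nabla\p_i\zeta=-\int E\cdot\nabla\p_i\zeta .
\]
Therefore $\int F\Delta\zeta=\int\big((\Delta\zeta)E-(D^2\zeta)E\big)$, and \eqref{eq:freeze} gives the claim.
\end{proof}

Fix a radial function $\phi\in C_c^\infty(B_{1/2})$ with $\phi\geq0$ and $\int\phi=1$. Set
\[
\phi_t(x):=t^{-n}\phi(x/t),\qquad F_t:=F*\phi_t .
\]

\begin{lemma}\label{lem:mean}
If $B_t(z)\Subset\Omega$, then
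\begin{equation}\label{eq:deriv}
|\p_tF_t|+t\,|\nabla\p_tF_t|\leq C\,\frac{\omega(t)}{t}\fint_{B_t(z)}|F|\quad\text{in }B_{t/2}(z).
\end{equation}
Consequently, if $z$ is a Lebesgue point of $F$ and $B_r(z)\Subset\Omega$, then
\begin{equation}\label{eq:mean}
|F(z)-F_r(z)|\leq C\int_0^r\left(\fint_{B_t(z)}|F|\right)\frac{\omega(t)}{t}\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi(x)=\int_{|x|}^\infty s\,\phi(se_1)\,ds$ and $\psi_t(x)=t^{-n}\psi(x/t)$. Then $\nabla\psi=-x\phi$ and $\psi\in C_c^\infty(B_{1/2})$. Thus $\Delta\psi=-n\phi-x\cdot\nabla\phi$, which is the same as
\begin{equation}\label{eq:kernel}
\p_t\phi_t=t\,\Delta\psi_t .
\end{equation}
It follows that $\p_tF_t=t\,F*\Delta\psi_t$. For $y\in B_{t/2}(z)$, apply Lemma \ref{lem:harm} to $\zeta=\psi_t(y-\cdot)$ and to its first derivatives. Since $|D^k\psi_t|\leq Ct^{-n-k}$ for $k=2,3$, we obtain \eqref{eq:deriv}. At a Lebesgue point we have $F_t(z)\to F(z)$ as $t\to0$, so integration over $0<t<r$ yields \eqref{eq:mean}.
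\end{proof}

\section{Regularity of Solutions}\label{sec:reg}

We first absorb the right hand side of \eqref{eq:mean}.

\begin{lemma}\label{lem:bound}
There is a universal $r_0\in(0,1]$ such that, whenever $R\leq r_0$ and $B_R(x_0)\Subset\Omega$,
\[
\norm{F}_{L^\infty(B_{R/2}(x_0))}\leq C\fint_{B_R(x_0)}|F| .
\]
\end{lemma}

\begin{proof}
Let $x_0=0$. By \eqref{eq:mean}, the function $f=|F|$ satisfies
\begin{equation}\label{eq:sub}
f(z)\leq C_0\fint_{B_r(z)}f+C_0\int_0^r\left(\fint_{B_t(z)}f\right)\frac{\omega(t)}{t}\,dt
\end{equation}
for a.e.\ $z$ with $B_r(z)\Subset\Omega$. This inequality is linear in $f$ and invariant under translations. By Tonelli's theorem, for small $\e>0$ it also holds for the continuous function $f=|F|*\phi_\e$, on every ball $B_r(z)\subset B_R$. From now on $f$ denotes this function.

Let $z\in B_R$ be a point at which $(R-|x|)^nf(x)$ attains its maximum $M$ over $\overline{B}_R$, and put $r=(R-|z|)/2$. Then $M=(2r)^nf(z)$, while $f\leq Mr^{-n}$ in $B_r(z)$. Multiplying \eqref{eq:sub} by $(2r)^n$, we find
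\[
M\leq C\int_{B_R}f+2^nC_0\,\theta(r_0)\,M .
\]
Choose $r_0$ so that $2^nC_0\theta(r_0)\leq\frac12$. Then $M\leq C\int_{B_R}f$, and hence $f\leq C\fint_{B_R}f$ in $B_{R/2}$. Now let $\e\to0$.
\end{proof}

This already gives the main theorem.

\begin{theorem}\label{thm:lip}
Let $\omega$ be Dini and let $u$ be a weak solution of \eqref{eq:main}. Then $u\in W^{1,\infty}_{loc}(\Omega)$. For every $D\Subset\Omega$, with $d=\dist(D,\p\Omega)$,
\begin{equation}\label{eq:lip}
\norm{\nabla u}_{L^\infty(D)}\leq\frac{C\norm{u}_{L^2(\Omega)}}{\min\{d,1\}^{\frac n2+1}},
\end{equation}
where $C$ depends only on $n$, $\lambda$ and $\omega$.
\end{theorem}

\begin{proof}
Let $x_0\in D$ and $R=\min\{d/2,r_0\}$. Testing \eqref{eq:main} with $\eta^2u$, where $\eta$ is a cutoff between $B_R(x_0)$ and $B_{2R}(x_0)$, gives Caccioppoli's inequality $\norm{\nabla u}_{L^2(B_R(x_0))}\leq CR^{-1}\norm{u}_{L^2(\Omega)}$. Since $|F|$ and $|\nabla u|$ are comparable, Lemma \ref{lem:bound} yields
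\[
\norm{\nabla u}_{L^\infty(B_{R/2}(x_0))}\leq C\fint_{B_R(x_0)}|\nabla u|\leq CR^{-\frac n2-1}\norm{u}_{L^2(\Omega)} .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:d}
In \cite{KLS} the estimate is written with $d$ in place of $\min\{d,1\}$. It must be read either for bounded $d$ or with $C$ depending also on the diameter of $\Omega$, and both readings follow from \eqref{eq:lip}. Indeed, suppose that it held for all $d$ with a universal constant, for $\omega(t)=t$. By dilation it would hold for every Lipschitz coefficient $a_+=a_-$ with $C=C(n,\lambda)$, and then by approximation for every measurable one. The examples in \cite{PS} show that this is false.
\end{remark}

The free boundary results need one more consequence of Lemma \ref{lem:mean}. Set
\[
\sigma(s):=s+\int_0^1\min\left\{1,\frac st\right\}\frac{\omega(t)}{t}\,dt .
\]
By dominated convergence, $\sigma(s)\to0$ as $s\to0$. If $\omega(t)=\omega_0t^\alpha$ with $0<\alpha<1$, then $\sigma(s)\leq s+\omega_0s^\alpha/(\alpha(1-\alpha))$.

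\begin{lemma}\label{lem:cont}
The flux has a continuous representative. If $R\leq1$ and $B_{2R}(z)\Subset\Omega$, then
\[
|F(x)-F(y)|\leq C\,\sigma\!\left(\frac{|x-y|}{R}\right)\norm{F}_{L^\infty(B_{2R}(z))}\quad\text{for }x,y\in B_R(z).
\]
\end{lemma}

\begin{proof}
It suffices to prove the estimate for distinct Lebesgue points $x,y$. Put $M=\norm{F}_{L^\infty(B_{2R}(z))}$ and $r=3|x-y|$. We may assume $r<R$, since $\sigma(s)\geq s$. By \eqref{eq:mean}, we have $|F-F_r|\leq CM\theta(r)$ at both $x$ and $y$. In $B_{r/2}(x)$, the estimate \eqref{eq:deriv} centered at $x$ gives
\[
|\nabla F_r|\leq|\nabla F_R|+\int_r^R|\nabla\p_tF_t|\,dt\leq CM\left(\frac1R+\int_r^R\frac{\omega(t)}{t^2}\,dt\right).
\]
Therefore
\[
|F(x)-F(y)|\leq CM\left(\frac rR+\int_0^R\min\left\{1,\frac rt\right\}\frac{\omega(t)}{t}\,dt\right)\leq CM\sigma\!\left(\frac rR\right),
\]
where we substituted $t=R\tau$ and used $\omega(R\tau)\leq\omega(\tau)$. Finally, $\sigma(3s)\leq3\sigma(s)$.
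\end{proof}

\section{Preliminary Properties of the Free Boundary}\label{sec:prelim}

From now on $u$ and $F$ denote the continuous representatives.

\begin{definition}
The free boundary is $\Gamma:=\p\{u>0\}\cap\Omega$. Its nondegenerate and degenerate parts are
\[
\cN:=\left\{z\in\Gamma:\ \limsup_{r\to0}\,r^{-\frac n2-1}\norm{u}_{L^2(B_r(z))}>0\right\},\qquad\cS:=\Gamma\setminus\cN .
\]
\end{definition}

\begin{lemma}\label{lem:taylor}
If $z\in\Gamma$, then $w_z(x)=F(z)\cdot(x-z)+o(|x-z|)$ as $x\to z$. In particular, $\cS=\Gamma\cap\{F=0\}$.
\end{lemma}

\begin{proof}
The function $w_z$ is locally Lipschitz and vanishes at $z$. By \eqref{eq:freeze} and the continuity of $F$, we have $\norm{\nabla w_z-F(z)}_{L^\infty(B_r(z))}\to0$ as $r\to0$. This gives the expansion. The last assertion follows because $\lambda|u|\leq|w_z|\leq\lambda^{-1}|u|$.
\end{proof}

Since $a_+\nabla u^+=\chi_{\{u>0\}}F$, the distribution $\mu:=\ddiv(a_+\nabla u^+)$ is given by
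\begin{equation}\label{eq:mu}
\langle\mu,\varphi\rangle=-\int_{\{u>0\}}F\cdot\nabla\varphi,\qquad\varphi\in C_c^\infty(\Omega).
\end{equation}
The next lemma is standard; compare \cite[Lemma 4.2]{KLS}.

\begin{lemma}\label{lem:mu}
The distribution $\mu$ is a nonnegative Radon measure, and $\mu(\Omega\setminus\Gamma)=0$. If $B_{2r}(z)\Subset\Omega$, then
\begin{equation}\label{eq:growth}
\mu(B_r(z))\leq Cr^{n-1}\sup_{B_{2r}(z)}|F| .
\end{equation}
\end{lemma}

\begin{proof}
Let $0\leq\varphi\in C_c^\infty(\Omega)$ and $\eta_\e=\min\{u^+/\e,1\}$. Since $F\cdot\nabla\eta_\e\geq0$, testing \eqref{eq:main} with $\eta_\e\varphi$ gives $\int\eta_\e F\cdot\nabla\varphi\leq0$. Letting $\e\to0$, we obtain $\langle\mu,\varphi\rangle\geq0$. Near a point outside $\Gamma$, the field $\chi_{\{u>0\}}F$ equals either $F$ or $0$, so $\mu$ vanishes there. For \eqref{eq:growth}, take $\varphi$ in \eqref{eq:mu} to be a cutoff between $B_r(z)$ and $B_{2r}(z)$.
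\end{proof}

\section{$C^{1,\alpha}$ Regularity of the Free Boundary}\label{sec:fb}

This section proves the following two theorems.

\begin{theorem}\label{thm:fb}
Let $\omega(t)=\omega_0t^\alpha$ with $0<\alpha<1$, and let $u$ be a weak solution of \eqref{eq:main}. For every $z\in\cN$, and hence for $\mu$-a.e.\ $z\in\Gamma$, there is $r>0$ such that $\Gamma\cap B_r(z)$ is a $C^{1,\alpha}$ graph. If $\omega$ is only Dini, the same holds with $C^1$ in place of $C^{1,\alpha}$.
\end{theorem}

\begin{theorem}\label{thm:meas}
Let $\omega$ be Dini. Then $\cN$ is relatively open in $\Gamma$ and has $\sigma$-finite $(n-1)$-dimensional Hausdorff measure, and $\mu(\cS)=0$. Thus $\mu$ is carried by a set of $\sigma$-finite $(n-1)$-dimensional Hausdorff measure.
\end{theorem}

\begin{remark}\label{rem:spt}
The last sentence is phrased in \cite[Theorem 6.3]{KLS} in terms of the support of $\mu$. As the rest of that statement and its proof show, what is meant is a set of full $\mu$-measure, namely $\cN$. The closed support may contain degenerate points, as for $u=x_1x_2$ and $a_\pm=1$, and we make no claim about its size.
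\end{remark}

We treat the two kinds of points separately.

\begin{lemma}\label{lem:N}
Near each $z\in\cN$, in suitable coordinates, $\Gamma$ is the graph $x_n=g(x')$ of a Lipschitz function. This function is everywhere differentiable, and
\begin{equation}\label{eq:slope}
\p_ig(y')=-\frac{F(y)\cdot e_i}{F(y)\cdot e_n},\qquad y=(y',g(y')),\quad1\leq i<n .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:taylor} we have $F(z)\neq0$, so we may assume $F(z)\cdot e_n>0$. Since $F$ is continuous and $\nabla u=F/A(x,u)$, there is $c>0$ such that $\p_nu\geq c$ a.e.\ near $z$. As $u$ is Lipschitz, it increases at rate at least $c$ along every vertical segment near $z$. Hence, in a small cylinder about $z$, its zero set is a Lipschitz graph $x_n=g(x')$, with $u>0$ above and $u<0$ below. This graph coincides with $\Gamma$ in the cylinder.

If $x$ and $y$ lie on the graph, then $w_y(x)=0$. Lemma \ref{lem:taylor} gives $F(y)\cdot(x-y)=o(|x'-y'|)$ as $x'\to y'$, which is \eqref{eq:slope}.
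\end{proof}

\begin{lemma}\label{lem:S}
We have $\mu(\cS)=0$.
\end{lemma}

\begin{proof}
We use the differentiation theorem for Radon measures \cite[Theorem 2.12 and Corollary 2.14]{M}: $\mu$-almost every point of a Borel set is a $\mu$-density point of that set, and the derivative of Lebesgue measure with respect to $\mu$ is finite $\mu$-almost everywhere. So if $\mu(\cS)>0$, there is a point of $\cS$, say the origin, at which
\begin{equation}\label{eq:density}
\lim_{r\to0}\frac{\mu(B_r\setminus\cS)}{\mu(B_r)}=0\quad\text{and}\quad\liminf_{r\to0}\frac{\mu(B_r)}{r^n}>0 .
\end{equation}

Let $m(r)=\sup_{B_r}|F|$. By \eqref{eq:growth} and \eqref{eq:density}, there is $c>0$ such that $m(r)\geq cr$ for small $r$. Hence there are radii $r_j\to0$ with $m(2r_j)\leq3m(r_j)$, since otherwise $m(2^{-k}r)\leq3^{-k}m(r)$ for small $r$ and all $k$. On $B_1$ define
\[
G_j(x):=\frac{F(r_jx)}{m(r_j)},\qquad h_j(x):=\frac{w_0(r_jx)}{r_jm(r_j)} .
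\]
Then $\sup_{B_1}|G_j|=1$, and the $G_j$ are uniformly equicontinuous on $B_1$ by Lemma \ref{lem:cont}. Moreover $\ddiv G_j=0$, $h_j(0)=0$, and $|\nabla h_j-G_j|\leq\lambda^{-1}\omega(r_j)$ by \eqref{eq:freeze}. Along a subsequence, therefore, $h_j\to h$ and $G_j\to\nabla h$ uniformly in $B_1$, where $h$ is harmonic, $h(0)=0$ and $\sup_{B_1}|\nabla h|=1$.

Since $h$ is not constant, it is positive at some $p\in B_{1/4}$. Let $y\in B_{1/2}$ be a zero of $h$ nearest to $p$. Hopf's lemma in $B_{|y-p|}(p)$ gives $\nabla h(y)\neq0$. Take a ball $B\Subset B_1$ centered at $y$ on whose closure $\nabla h\neq0$. For large $j$ we have $G_j\neq0$ in $B$, so $r_jB\subset B_{r_j}\setminus\cS$ by Lemma \ref{lem:taylor}. Thus, for $\varphi\in C_c^\infty(B)$ with $|\varphi|\leq1$, formula \eqref{eq:mu} applied to $\varphi(\cdot/r_j)$ and the bound \eqref{eq:growth} give
\begin{equation}\label{eq:limit}
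\left|\int_{\{h_j>0\}}G_j\cdot\nabla\varphi\right|\leq\frac{\mu(B_{r_j}\setminus\cS)}{r_j^{n-1}m(r_j)}\leq C\,\frac{\mu(B_{r_j}\setminus\cS)}{\mu(B_{r_j})}\longrightarrow0 .
\end{equation}
The set $\{h=0\}\cap B$ is a smooth hypersurface and so has measure zero. Hence the integral in \eqref{eq:limit} converges to $\int\nabla h^+\cdot\nabla\varphi$, and $h^+$ is harmonic in $B$. This is impossible, because $h^+$ is not differentiable at $y$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:fb} and \ref{thm:meas}]
The set $\cN=\Gamma\cap\{F\neq0\}$ is relatively open in $\Gamma$ because $F$ is continuous. By \eqref{eq:slope} and Lemma \ref{lem:cont}, the function $g$ of Lemma \ref{lem:N} is $C^1$, and it is $C^{1,\alpha}$ when $\omega(t)=\omega_0t^\alpha$. Countably many of these graphs cover $\cN$, and each has finite $(n-1)$-dimensional Hausdorff measure. Finally, $\mu(\Omega\setminus\cN)=0$ by Lemmas \ref{lem:mu} and \ref{lem:S}.
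\end{proof}

\section{Matrix Conductivities}\label{sec:matrix}

Let $P$ be a field of symmetric matrices with $\lambda I\leq P\leq\lambda^{-1}I$ and $\norm{P(x)-P(y)}\leq\omega(|x-y|)$. Consider the equation
\begin{equation}\tag{$P$}\label{eq:matrix}
\ddiv(A(x,u)P(x)\nabla u)=0\quad\text{in }\Omega,
\end{equation}
with $A$ as before, and put $\mu:=\ddiv(a_+P\nabla u^+)$.

\begin{theorem}
Theorems \ref{thm:lip}, \ref{thm:fb} and \ref{thm:meas} hold for weak solutions of \eqref{eq:matrix}.
\end{theorem}

\begin{proof}
Keep the definitions of $F$ and $w_z$. Then \eqref{eq:freeze} is unchanged, and the equation reads $\ddiv(PF)=0$. Write $L_z=\ddiv(P(z)\nabla\,\cdot\,)$ and $E=F-\nabla w_z$. Since
\[
\int\p_iw_z\,L_z\zeta=\int P(z)\nabla w_z\cdot\nabla\p_i\zeta=\int\big((P(z)-P)F-P(z)E\big)\cdot\nabla\p_i\zeta ,
\]
Lemma \ref{lem:harm} holds with $L_z$ in place of $\Delta$.

Next let $T_z=(\lambda P(z))^{1/2}$, so that $\lambda I\leq T_z\leq I$, and define
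\[
\phi^z(x):=\frac{\phi(T_z^{-1}x)}{\det T_z},\qquad\psi^z(x):=\frac{\psi(T_z^{-1}x)}{\det T_z},\qquad F^z_t:=F*\phi^z_t .
\]
These kernels are supported in $B_{1/2}$, their derivatives have universal bounds, and $\int\phi^z=1$. The identity \eqref{eq:kernel} becomes $\p_t\phi^z_t=\lambda tL_z\psi^z_t$. Hence Lemma \ref{lem:mean} holds with $F^z_t$ in place of $F_t$. In particular \eqref{eq:sub} holds, and the proofs of Lemma \ref{lem:bound} and Theorem \ref{thm:lip} apply as written.

The proof of Lemma \ref{lem:cont} now bounds $|F(x)-F_r^x(x)|$, $|F^x_r(x)-F^x_r(y)|$ and $|F^y_r(y)-F(y)|$, so one term remains. The square root is Lipschitz on uniformly positive matrices, and so $|\phi^x-\phi^y|\leq C\omega(|x-y|)$. Thus
\[
|F^x_r(y)-F^y_r(y)|\leq CM\omega(r/3)\leq CM\theta(r),
\]
and the lemma follows.

Lemmas \ref{lem:taylor} and \ref{lem:N} use only \eqref{eq:freeze}, the relation $F=A(x,u)\nabla u$ and the continuity of $F$, so they are unchanged. In \eqref{eq:mu} and in the proof of Lemma \ref{lem:mu}, replace $F$ by $PF$ and note that $PF\cdot\nabla\eta_\e\geq0$. In Lemma \ref{lem:S} we have $\ddiv(P(r_jx)G_j)=0$, and $P(r_jx)G_j$ replaces $G_j$ in \eqref{eq:limit}. We obtain $L_0h=0$ in $B_1$ and $L_0h^+=0$ in $B$. Since $L_0$ is the Laplacian after a linear change of variables, the contradiction is the same.
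\end{proof}

\end{document}
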